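# Mechanism Design Reduces to Priority Design: Characterizing Strategy-Proof Assignment with Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenberg, Pathak and Sönmez show that a given policy for trading priority against price, together with four standard axioms, singles out a cumulative offer mechanism. We show that when prices are unbounded, no policy needs to be given. Suppose there are at least three branches with one position each. A mechanism is individually rational, non-wasteful, strategy-proof and free of unlimited favoritism if and only if it is the cumulative offer mechanism for some fixed scoring of cadet–price pairs at each branch. Priorities, stability, efficiency, anonymity and non-bossiness are not assumed. The result is an analogue of Roberts's theorem for assignment markets with ordinal preferences, and it fails with two branches. With arbitrary capacities, sovereignty and a weak form of non-bossiness again yield a cumulative offer mechanism, and force every branch's choice rule to be substitutable.

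## 1 Introduction

The US Army lets cadets improve their claim to a branch by agreeing to serve longer. Greenberg, Pathak and Sönmez (2021, 2024), henceforth GPS, redesigned this assignment process. Their main theorem takes as given a baseline priority order at each branch and a *BRADSO policy*, which says how much priority additional service buys. It shows that one mechanism respects these data and is individually rational, non-wasteful and strategy-proof. That mechanism is a cumulative offer mechanism.

The theorem describes what a planner must do once she has committed to a priority policy. It leaves open what she gives up by thinking in terms of priorities at all. She might prefer to raise prices at one branch when another is popular, to let cadets trade their claims, or to reward particular combinations of assignments. Is mechanism design any richer than priority design?

Our main result, Theorem 1, says that it is not. Consider three or more branches with one position each, and an unbounded grid of prices. Impose individual rationality, non-wastefulness and strategy-proofness. Add one requirement, *limited favoritism*: an unmatched cadet never values a position unboundedly more than its holder does. Then each branch must have a fixed score for every cadet–price pair, and the mechanism must be the cumulative offer mechanism for these scores. Locality, stability and immunity to group manipulation all follow from the axioms. So does the existence of the policy that GPS take as an input.

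A second result, Theorem 2, allows arbitrary capacities, a base price and unacceptable branches, as GPS do. It replaces limited favoritism by sovereignty and a weak form of non-bossiness. Every mechanism satisfying the axioms is again a cumulative offer mechanism, and its choice rules are substitutable. Substitutability is known to be needed, in various forms, for *stable* mechanisms (Hatfield and Milgrom, 2005; Hatfield, Kominers and Westkamp, 2021). Here it is derived without assuming stability.

Three lines of work are closest to ours.

The first characterizes the cumulative offer mechanism from given choice rules, or from axioms that determine them. It includes GPS, Hirata and Kasuya (2017), Hatfield, Kominers and Westkamp (2021), and Doğan, Imamura and Yenmez (2022). In models without prices, Kojima and Manea (2010) and Ehlers and Klaus (2016) do derive priorities. They rely on monotonicity axioms that link one agent's welfare to changes elsewhere in the market. We assume no such monotonicity.

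The second studies unit demand with continuous money and income effects. Strategy-proofness and auxiliary axioms single out the minimum Walrasian price rule when combined with efficiency (Morimoto and Serizawa, 2015) or with equal treatment of equals (Kazumura, Mishra and Serizawa, 2026). These results identify one symmetric rule. We describe the whole family, asymmetric rules included, in a model with discrete prices. Its members are the mechanisms of Crawford and Knoer (1981) and Demange and Gale (1985), with the scores serving as the sellers' preferences.

The third seeks to describe all strategy-proof mechanisms on a domain. The model is Roberts (1979), who treats unrestricted quasilinear preferences over three or more alternatives. Extensions to private goods have relied on non-bossiness or similar independence conditions (Lavi, Mu'alem and Nisan, 2003; Mishra and Quadir, 2014; Nath and Sen, 2015). Theorem 1 needs no such condition, and to our knowledge it is the first result of this kind for assignment markets with prices.

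Our theorems do not contain the GPS theorem. They require that anyone can be outbid, whereas the Army's current system has two prices and guarantees positions to its top cadets. We also use the full ordinal preference domain.

Section 2 sets out the model. Sections 3 and 4 treat branches with one position and with many positions, and Section 5 concludes. Proofs of the theorems and corollaries are in Appendix A.

## 2 Model

There is a set $I$ of $n$ cadets and a set $B$ of $m$ branches. Branch $b$ has $q_b\ge1$ positions. The set of prices $T$ is $\mathbb Z$ in Section 3 and $\{0,1,2,\dots\}$ in Section 4.

### 2.1 Cadet Preferences

A preference of cadet $i$ is a linear order $\succ_i$ on $(B\times T)\cup\{\emptyset\}$ with $(b,t)\succ_i(b,t+1)$ for all $b$ and $t$. A pair is *acceptable* if it is ranked above $\emptyset$. At each branch the acceptable prices are bounded above. The highest acceptable price at $b$, when there is one, is the cadet's *valuation* $w_i(b)$. Comparisons across branches are unrestricted.

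### 2.2 Allocations, Mechanisms, and their Desiderata

An *allocation* gives each cadet a branch–price pair or $\emptyset$, with at most $q_b$ cadets at branch $b$. A *mechanism* $\varphi$ selects an allocation for each profile of reported preferences.

**Definition 1.** A mechanism is **individually rational** if it never gives a cadet an unacceptable pair.

**Definition 2.** A mechanism is **non-wasteful** if, whenever it leaves a vacancy at $b$, no cadet prefers any pair $(b,t)$ to her assignment.

**Definition 3.** A mechanism is **strategy-proof** if no cadet ever obtains a preferred assignment by misreporting.

### 2.3 Formulation through Matching with Contracts

A *contract* is a triple $(i,b,t)$. A *choice rule* for $b$ selects a subset from each finite set of contracts with $b$. It is *substitutable* if a contract rejected from a set is also rejected from every superset. It is *size monotone* if at least as many contracts are chosen from a superset.

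An allocation is *stable* if two conditions hold. First, every assignment is acceptable and each branch chooses all of its assigned contracts. Second, no branch would choose differently if it were also offered contracts that the cadets concerned prefer to their assignments.

In the *cumulative offer process*, a cadet with no contract on hold offers her best acceptable contract that she has not yet offered. Each branch holds its choice from all the offers it has received. The process stops when no further offer can be made. We use the following known result.

**Fact 1** (Hatfield and Milgrom, 2005; Hatfield and Kojima, 2009; Aygün and Sönmez, 2013). *Suppose there are finitely many contracts and all choice rules are substitutable and size monotone.*

1. *The outcome of the process is stable, and every cadet weakly prefers it to every stable allocation.*
2. *The same cadets are matched in all stable allocations.*
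3. *The resulting mechanism is strategy-proof. Moreover, no group can misreport so that all its members strictly gain.*

## 3 Single-Position Analysis

In this section $q_b=1$ for all $b$, $n>m$, and $T=\mathbb Z$. Every cadet has a valuation for every branch. Some cadet is always unmatched, so non-wastefulness says exactly that every branch is filled.

Only the order of prices matters. Negative prices can be read as reductions in service. Alternatively, $t$ can index a grid of positive prices such as $(1+\varepsilon)^t$.

**Definition 4.** A mechanism satisfies **limited favoritism** if there is a nondecreasing $g:\mathbb Z\to\mathbb Z$, with $g(t)\to-\infty$ as $t\to-\infty$, such that
$$w_k(b)\le g\big(w_j(b)\big)$$
whenever cadet $j$ holds branch $b$ and cadet $k$ is unmatched.

The function $g$ may grow arbitrarily fast. The axiom places no restriction on the outcome of a close contest, or on how that outcome depends on the rest of the profile.

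### 3.1 The Mechanism $\phi^\sigma$ and Its Characterization

A **scoring policy** $\sigma$ specifies, for each branch $b$, an injective function $\sigma_b:I\times\mathbb Z\to\mathbb Z$ that is strictly increasing in the price.

> **Mechanism $\phi^\sigma$.** Given a profile, choose $L$ with $L\le\sigma_b(k,w_k(b))$ for all $b$ and $k$. Delete all contracts with score below $L$. Run the cumulative offer process, with each branch holding its highest-scoring offer.

Only finitely many acceptable contracts survive the deletion. An unmatched cadet $k$ offers $(b,w_k(b))$ to every branch $b$. Hence every branch is filled at a score of at least $L$, and the deleted contracts cannot block the outcome. For the same reason, no stable allocation uses a deleted contract. The outcome is therefore the cadet-optimal stable allocation of the full market, and it does not depend on $L$.

**Theorem 1.** *Suppose $n>m\ge3$. A mechanism satisfies*

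1. *individual rationality,*
2. *non-wastefulness,*
3. *strategy-proofness, and*
4. *limited favoritism*

*if and only if it is $\phi^\sigma$ for some scoring policy $\sigma$. The order that $\sigma_b$ induces on cadet–price pairs is unique.*

The difficulty is that any cadet's report could in principle influence a contest between two others. The proof shows that it cannot, in three steps.

- Give one contestant a very high valuation for a second branch. If she loses the contest, she takes that branch from its holder. The holder's own assignment now reveals the result, so strategy-proofness limits her influence on it.
- Use a third branch to move cadets in and out of this exposed position. Eventually every bystander's report is replaced by a standard one.
- Show that the resulting two-cadet contests are transitive, and that they determine the whole mechanism.

### 3.2 Implications for Priority Design

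Given baseline priority orders $(\pi_b)_{b\in B}$, GPS say that a mechanism has *no priority reversals* if a cadet never prefers the assignment of a cadet with lower priority at that branch to her own. A BRADSO policy is an order on cadet–price pairs that increases in the price and follows $\pi_b$ at each fixed price. The first corollary shows that, in our setting, enforcement of such a policy is a conclusion rather than an axiom.

**Corollary 1.** *A mechanism satisfying the axioms of Theorem 1 has no priority reversals if and only if, at every branch $b$ and every fixed price, its scores order the cadets by $\pi_b$.*

The second is a discrete counterpart of the theorem of Morimoto and Serizawa (2015).

**Corollary 2.** *A mechanism satisfying the axioms of Theorem 1 satisfies limited favoritism with $g(t)=t$ if and only if a higher price always has a higher score. It is then an ascending auction with a fixed tie-breaking order for each branch and price.*

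The third shows that individual incentives imply group incentives.

**Corollary 3.** *Under the axioms of Theorem 1, no group can misreport so that all its members strictly gain.*

### 3.3 The Role of the Assumptions

**Example 1 (Two Branches).** There are two branches, $a$ and $b$, and four cadets. The policies $\sigma$ and $\sigma'$ differ only by exchanging the scores of $(1,0)$ and $(2,0)$ at $a$, and no other score lies between these two. Use $\phi^\sigma$ if $\sigma_b(3,w_3(b))>\sigma_b(4,w_4(b))$, and use $\phi^{\sigma'}$ otherwise. All axioms other than strategy-proofness are inherited. Cadets 1 and 2 cannot manipulate, because they do not affect which policy is used.

Under each policy, cadet 3 faces a price for each branch that does not depend on her report (Lemma 1 below). Suppose her price for some branch differs between the policies. Take a report with which she obtains that branch under both. By Fact 1, the outcome with the lower price is unstable under the other policy. This is possible only if cadet 1 or cadet 2 holds $a$. So the branch in question is $b$, cadet 4 is unmatched, and the lower price $t$ satisfies $\sigma_b(3,t)>\sigma_b(4,w_4(b))$.

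Whenever $\sigma'$ is in use, both of these prices therefore exceed $w_3(b)$. Hence cadet 3 always receives her $\phi^\sigma$ assignment. Symmetrically, cadet 4 always receives her $\phi^{\sigma'}$ assignment, so the mechanism is strategy-proof.

Yet when cadets 1 and 2 compete for $a$ with valuation $0$, the winner depends on the valuations of cadets 3 and 4 for $b$. No scoring policy produces this. ∎

**Example 2 (Unlimited Favoritism).** Let $n\ge m+2$. Never match cadet $n$, and let her report select the scoring policy used for the others. This mechanism satisfies the first three axioms and is not of the form $\phi^\sigma$. ∎

## 4 Multi-Position Analysis

We now allow arbitrary capacities and let $T=\{0,1,2,\dots\}$, where $0$ is the base price. A cadet may find a branch unacceptable at every price.

Call a cadet *idle* if she is unmatched or is assigned to a branch with a vacancy. An idle cadet uses nothing scarce.

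**Definition 5.** A mechanism is **non-bossy in participation** if a change in one cadet's report leaves the set of other matched cadets unchanged whenever (i) her assignment is unchanged, or (ii) she is idle both before and after the change.

The axiom lets a cadet alter other cadets' branches and prices. This matters because cumulative offer mechanisms are bossy in the usual sense. With one position per branch, case (ii) is contained in case (i).

**Definition 6.** A mechanism satisfies **sovereignty** if, for every branch $b$, every set $S$ of $q_b$ cadets and all reports of the others, the cadets in $S$ have reports under which they are all assigned to $b$.

This is a group version of the consumer sovereignty axiom of Moulin and Shenker (2001).

A *bid vector* is an element $v\in(T\cup\{-1\})^I$, where $-1$ means no bid. An **admission rule** $W_b$ selects a set of bidders $W_b(v)$ from each bid vector. We consider three properties.

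- **Capacity filling:** $|W_b(v)|$ is the smaller of $q_b$ and the number of bidders.
- **Substitutability:** if $i\notin W_b(v)$, then $i$ remains excluded when other cadets' bids rise.
- **Openness:** for any set $S$ of $q_b$ cadets and any bids of the others, some bids of $S$ give $W_b(v)=S$.

Let $\phi^W$ be the cumulative offer mechanism in which branch $b$ applies $W_b$ to the highest price that each cadet has offered it, and holds the selected cadets at those prices. This salary-like formulation follows Kelso and Crawford (1982) and Jagadeesan (2019).

**Theorem 2.** *Suppose $m\ge2$ and $n\ge3\max_bq_b$. A mechanism satisfies*

1. *individual rationality,*
2. *non-wastefulness,*
3. *strategy-proofness,*
4. *non-bossiness in participation, and*
5. *sovereignty*

*if and only if it is $\phi^W$ for a profile $W$ of capacity-filling, substitutable and open admission rules. The profile $W$ is unique.*

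A planner who accepts these axioms can use price-based scores and substitutable diversity goals within each branch. She cannot treat two cadets as complements, and she cannot make one branch's policy depend on events at another.

**Example 3 (The Last Two Axioms).** Let every branch have one position. First, take two scoring rules that break a tie between cadets 2 and 3 differently. Use one when cadet 1 has an acceptable contract and the other when she has none. This mechanism violates only non-bossiness in participation.

Second, let cadets choose in turn at the base price. Cadet 1 goes first, and the order of cadets 2 and 3 depends on whether she takes branch $b$. This mechanism violates only sovereignty. Neither mechanism is of the form $\phi^W$. ∎

## 5 Conclusion

Market designers usually write down a choice rule for each institution and then run a cumulative offer process. When claims can be contested through prices, this procedure omits no strategy-proof mechanism that meets our axioms. The planner's remaining freedom lies entirely in the priorities.

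Three extensions are not settled here. The first is continuous prices, where ties must be handled. The second is a description of multi-position mechanisms without any non-bossiness. The third is bounded prices, where cadets who cannot be outbid may act as dictators, as in Example 3.

## References

Aygün, O. and T. Sönmez (2013). Matching with contracts: Comment. *American Economic Review* 103.

Crawford, V. and E. Knoer (1981). Job matching with heterogeneous firms and workers. *Econometrica* 49.

Demange, G. and D. Gale (1985). The strategy structure of two-sided matching markets. *Econometrica* 53.

Doğan, B., K. Imamura and M. B. Yenmez (2022). Market design with deferred acceptance: A recipe for policymaking. arXiv:2209.06777.

Ehlers, L. and B. Klaus (2016). Object allocation via deferred-acceptance: Strategy-proofness and comparative statics. *Games and Economic Behavior* 97.

Greenberg, K., P. Pathak and T. Sönmez (2021). Mechanism design meets priority design: Redesigning the US Army's branching process. arXiv:2106.06582.

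Greenberg, K., P. Pathak and T. Sönmez (2024). Redesigning the US Army's branching process: A case study in minimalist market design. *American Economic Review* 114.

Hatfield, J. and F. Kojima (2009). Group incentive compatibility for matching with contracts. *Games and Economic Behavior* 67.

Hatfield, J., S. Kominers and A. Westkamp (2021). Stability, strategy-proofness, and cumulative offer mechanisms. *Review of Economic Studies* 88.

Hatfield, J. and P. Milgrom (2005). Matching with contracts. *American Economic Review* 95.

Hirata, D. and Y. Kasuya (2017). On stable and strategy-proof rules in matching markets with contracts. *Journal of Economic Theory* 168.

Jagadeesan, R. (2019). Cadet-branch matching in a Kelso–Crawford economy. *American Economic Journal: Microeconomics* 11.

Kazumura, T., D. Mishra and S. Serizawa (2026). Equity in auction design with unit-demand agents and non-quasilinear preferences. arXiv:2602.16211.

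Kelso, A. and V. Crawford (1982). Job matching, coalition formation, and gross substitutes. *Econometrica* 50.

Kojima, F. and M. Manea (2010). Axioms for deferred acceptance. *Econometrica* 78.

Lavi, R., A. Mu'alem and N. Nisan (2003). Towards a characterization of truthful combinatorial auctions. *FOCS*.

Mishra, D. and A. Quadir (2014). Non-bossy single object auctions. *Economic Theory Bulletin* 2.

Morimoto, S. and S. Serizawa (2015). Strategy-proofness and efficiency with non-quasi-linear preferences: A characterization of minimum price Walrasian rule. *Theoretical Economics* 10.

Moulin, H. and S. Shenker (2001). Strategyproof sharing of submodular costs: Budget balance versus efficiency. *Economic Theory* 18.

Nath, S. and A. Sen (2015). Affine maximizers in domains with selfish valuations. *ACM Transactions on Economics and Computation* 3.

Roberts, K. (1979). The characterization of implementable choice rules. In J.-J. Laffont (ed.), *Aggregation and Revelation of Preferences*.

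## Appendix A: Proofs

Both proofs end with a minimal-counterexample argument in the style of Hirata and Kasuya (2017), which GPS also use. Preferences that strongly favor one object are a tool of Morimoto and Serizawa (2015). Passing one cadet's rejection on to another through a second choice is familiar from the necessity arguments of Hatfield and Milgrom (2005).

### Proof of Theorem 1

***The axioms hold for $\phi^\sigma$.*** Individual rationality and non-wastefulness were shown in Section 3.1. Any two profiles can be run in one finite market by using a common $L$, so Fact 1 gives strategy-proofness.

If $j$ holds $b$ and $k$ is unmatched, stability and individual rationality give $\sigma_b(k,w_k(b))<\sigma_b(j,w_j(b))$. Hence limited favoritism holds with
$$g(t)=\max\{s:\sigma_b(k,s)\le\sigma_b(j,t)\text{ for some }b,j,k\}.$$

***Necessity.*** Let $\varphi$ satisfy the axioms. We may assume $g(t)\ge t$. Write $x\ll y$ if $g(x)<y$. This relation is transitive. For any finite set of integers, there are integers $\gg$ all of them and integers $\ll$ all of them.

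**Lemma 1.** *Fix the reports of the cadets other than $i$. There are prices $p_i(b)$, $b\in B$, such that $i$ always receives her favorite among $\emptyset$ and the pairs $(b,p_i(b))$. Moreover:*

- **(D)** *If $y\gg w_k(b)$ for all $k\ne i$, then $p_i(b)\le y$.*
- **(E)** *If $w_i(b)\ll w_k(b)$ for all $k\ne i$, then $i$ does not hold $b$.*

*Proof.* Some cadet is always unmatched, so (E) follows from limited favoritism. By (E), cadet $i$ can obtain $\emptyset$.

Now let her value $b$ at $y$ as in (D), and value every other branch as in (E). Limited favoritism prevents her from being unmatched, so she obtains $b$ at a price of at most $y$. By strategy-proofness she always receives her favorite obtainable outcome, and only one price is obtainable at each branch. ∎

A report is *$b$-first* if it ranks all acceptable pairs at $b$ above all pairs at other branches. A $b$-first cadet holds $b$ exactly when $p_i(b)\le w_i(b)$.

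A *list* is a report that ranks the acceptable pairs branch by branch. A cadet who reports a list receives the first branch whose price does not exceed her valuation. We write
$$[b_1:x_1,\dots,b_r:x_r\mid z]$$
for the list that begins with $b_1,\dots,b_r$ at valuations $x_1,\dots,x_r$ and values every other branch at $z$. The remaining branches, and the unacceptable pairs, are ordered by a fixed rule.

**Lemma 2.** *Suppose $j$ holds $a$ at price $t$, and $i\ne j$ is $a$-first with valuation $s$. For every $z$ there is a profile at which:*

- *$j$ holds $a$ and values it at $t$;*
- *$i$ is $a$-first with valuation $s$; and*
- *every other cadet either is unmatched or values $a$ at $z$.*

*Proof.* Let $j$ report $[a:t\mid z]$. She still holds $a$. We treat the branches $b\ne a$ one at a time.

Choose $y$ that is $\gg z$ and $\gg$ all current valuations of $b$, and choose $P\gg y$. Let $j$ report $[a:t,b:P\mid z]$. She still holds $a$. Let $l$ be the holder of $b$.

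Replace $l$'s report by $[b:y\mid z]$ if $l\ne i$, and by $[a:s,b:y\mid z]$ if $l=i$. The prices facing $l$ have not changed, so she still holds $b$. By (D), cadet $j$ holds $a$ or $b$, and so she holds $a$. She keeps $a$ when her report is restored to $[a:t\mid z]$.

By (D), the cadet treated at $b$ holds $b$ at all later stages. So different branches have different treated cadets. At the end these cadets hold all branches other than $a$, and every untreated cadet other than $j$ is unmatched. ∎

Apply Lemma 2 with $z=t$. Every cadet other than $i$ then values $a$ at no more than $g(t)$. If $s\gg g(t)$, then (D) would give $a$ to $i$. Hence $s\le g(g(t))$.

From now on we replace $g$ by $g\circ g$. Limited favoritism, (D) and (E) remain valid, and we also have:

- **(F)** *If a $b$-first cadet $i$ does not hold $b$, then the holder's valuation of $b$ is not $\ll w_i(b)$.*

**Duels.** Until the end of Lemma 5, fix three distinct branches $a,b,c$. Number the cadets $1,\dots,n$. For an integer $N$, put $N_1=N$ and $N_{k+1}=g(N_k)+1$. The *$N$-standard report* of cadet $k$ is $[c:N_k\mid -N]$.

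In the *$N$-duel* between $(i,s)$ and $(j,t)$, where $i\ne j$, these two cadets are $a$-first with valuations $s$ and $t$. All other cadets make their $N$-standard reports. For large $N$, (F) shows that $i$ or $j$ holds $a$. A duelist's price does not depend on her own report. So the winner does not depend on the remainder of either duelist's report.

Write $(j,t)\rhd(i,s)$ if $j$ wins for all large $N$. For a single cadet, write $(i,t)\rhd(i,s)$ if $t>s$. By (F),
$$t\gg s\ \Longrightarrow\ (j,t)\rhd(i,s).\tag{1}$$

For the next two lemmas, fix $i$ and $s$, and use the following terms.

- Cadet $i$ is *refused* if $p_i(a)>s$. This depends only on the others' reports, so we may give $i$ any convenient report. "All valuations" refers to the cadets other than $i$.
- A cadet $k\ne i$ is a *rival* unless $w_k(a)\ll s$. If $i$ is refused and is $a$-first with valuation $s$, then by (F) a rival holds $a$.
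- To *adjust* a rival is to replace her report by an $a$-first report with the same valuations. A report that is already $a$-first is left unchanged.
- A cadet $k\ne i$ *commands* branch $e$ if she is $e$-first and $w_k(e)\gg w_l(e)$ for all $l\notin\{i,k\}$. If also $w_k(e)\gg w_i(e)$, she holds $e$ by (D).

**Lemma 3.** *Suppose $i$ is refused. Let $d\ne i$ report a list, and let $e\ne a$ satisfy $w_d(e)\gg w_k(e)$ for all $k\notin\{i,d\}$. Suppose each branch before $e$ in $d$'s list differs from $a$ and is commanded by another cadet.*

*Give $d$ any new report with which she commands some branch $f\ne a$. Then, after some rivals are adjusted, $i$ is still refused.*

*Proof.* If $f=e$, first give $d$ a list that commands a branch outside $\{a,e\}$, and then move her back. This is possible because $m\ge3$. So assume $f\ne e$.

Let $y=w_d(e)$, and let $x$ be $d$'s new valuation of $f$. Choose $P\gg x,y$. Choose $z$ that is $\ll s$, $\ll x$ and $\ll$ all valuations, and choose $z'\ll z$.

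Let $i$ report $[a:s,e:P\mid z]$. She is refused, so by (D) she holds $e$. The branches before $e$ in $d$'s list are held by their commanders. Hence $p_d(e)>y$.

Now let $d$ report $[e:y,f:x\mid z']$. She does not hold $e$. The only other cadet whose valuation of $e$ is not $\ll y$ is $i$, so by (F) cadet $i$ still holds $e$. Thus $a$ is held by a rival $j$, and $j\ne d$.

Let $j$ report a list that begins with $a$ and $f$. Her valuation of $f$ is raised to $P$, and her other valuations are unchanged. She still holds $a$, so $i$ holds $e$ by (D).

By (E), cadet $d$ can hold no branch other than $f$. She is not unmatched either. If she were, $f$ would be held by a cadet other than $i$, $j$ and $d$, whose valuation is $\ll x$, contrary to limited favoritism. So $d$ holds $f$.

Cadet $d$ keeps $f$ when she is given her new report. By (D), cadet $j$ then holds $a$. She keeps $a$ when she is given the adjusted version of her original report. Since $i$ is $a$-first and does not hold $a$, she is refused. ∎

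**Lemma 4.** *If $i$ is refused, then $(j,w_j(a))\rhd(i,s)$ for some rival $j$.*

*Proof.* We transform the profile into a duel while keeping $i$ refused.

Choose $z_1\gg z_2\gg\dots\gg z_n$, with $z_1\ll s$ and $z_1\ll$ all initial valuations. To *park* cadet $k$ at a branch $e\notin\{a,b\}$ is to give her the report $[e:x,b:z_k\mid z_k]$, where $x\gg$ all current valuations of $e$. Parked cadets are not rivals. We call the remaining cadets other than $i$ *unparked*. They retain their initial valuations through Phase 2.

*Capturing a branch $e\ne a$.* Let $i$ report $[a:s\mid z]$, with $z\ll z_n$ and $z\ll$ all valuations. Let $j$ be the rival who holds $a$. Choose $y\gg$ all valuations of $e$, and choose $P\gg y$.

Let $j$ report a list that begins with $a$ and $e$, with her valuation of $e$ raised to $P$ and her other valuations unchanged. She still holds $a$. Let $l$ be the holder of $e$. By (E), $l\ne i$.

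If $e\ne b$, park $l$ at $e$ with $x=y$. If $e=b$, give her the report $[b:y\mid z_l]$. In both cases she still holds $e$, so $j$ holds $a$ by (D). Cadet $j$ keeps $a$ when she is given the adjusted version of her earlier report. Now $i$ is refused and $l$ commands $e$.

*Phase 1.* Capture each branch outside $\{a,b\}$ in turn. Previously parked cadets hold the branches they command, so each capture parks a new cadet. Afterwards every branch outside $\{a,b\}$ is commanded by a parked cadet. At least two cadets remain unparked, because $n>m$.

*Phase 2.* While at least two cadets are unparked, capture $b$. We claim that the holder $l$ of $b$ in this capture is unparked.

Take an unparked cadet $k\ne j$. The branches outside $\{a,b\}$ are held by their commanders, so $k$ either holds $b$ or is unmatched. If she is unmatched, limited favoritism rules out a parked holder of $b$, since that holder's valuation would be $\ll w_k(b)$. This proves the claim.

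After the capture $l$ commands $b$. Use Lemma 3 to park her at $c$. Every branch outside $\{a,b\}$ is still commanded by a parked cadet.

*Phase 3.* Exactly one unparked cadet $j$ now remains. Use Lemma 3 to move each cadet parked elsewhere to $c$. All cadets other than $i$ and $j$ are then parked at $c$, and one of them commands it.

When $i$ is $a$-first with valuation $s$, branch $a$ is held by a rival, who can only be $j$. Let $t$ be $j$'s initial valuation of $a$, and let $j$ report $[a:t\mid z_*]$ with $z_*\ll z_n$. She keeps $a$, so $i$ is still refused.

*Phase 4.* Take any $N$ with $N\gg$ all valuations and $-N\ll z_n$. In increasing order of $k\notin\{i,j\}$, replace cadet $k$'s report by her $N$-standard report. With that report she commands $c$.

Lemma 3 applies at each turn. If $k$ already commands $c$, use it with $e=c$. Otherwise another cadet commands $c$, and $k$'s valuation $z_k$ of $b$ is $\gg$ that of every other cadet except $i$. In this case use it with $e=b$. Adjustments change nothing, since the only rival $j$ is already $a$-first.

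At the end, $i$ is refused in the $N$-duel against $(j,t)$. This holds for all large $N$. ∎

**Lemma 5.** *There is an injective $\sigma_a:I\times\mathbb Z\to\mathbb Z$, strictly increasing in the price, that represents $\rhd$.*

*Proof.* The relation $\rhd$ is asymmetric by definition. It is also complete. Indeed, in a duel with large $N$ one duelist is refused, and her only possible rival is the other, so Lemma 4 applies.

We show next that there are no cycles of length three. If $(i,s)\rhd(j,t)$ and $s'>s$, then $(i,s')\rhd(j,t)$, because $i$ faces the same price in both duels. This excludes cycles in which some cadet appears twice.

Now take pairs $(i,s_i)$, $(j,s_j)$ and $(k,s_k)$ of three distinct cadets. Choose $Y\gg y\gg z\gg z'$, with $z\ll s_i,s_j,s_k$. Let the three cadets report
$$i:[a:s_i,\ b:Y\mid z'],\qquad j:[a:s_j,\ b:y,\ c:y\mid z'],\qquad k:[a:s_k,\ c:Y\mid z'].$$
Let all other cadets value every branch at $z$. By (F), one of the three, say $h$, holds $a$. She keeps it under every $a$-first report with valuation $s_h$.

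Under any such report, neither of the other two is unmatched. If $i$ were, the holder of $b$ would value it at no more than $y\ll Y$. The same argument applies to $k$ and $c$. If $j$ were unmatched, then $b$ or $c$ would be held by a cadet outside the trio, whose valuation is $z\ll y$.

So some cadet outside the trio is unmatched. By limited favoritism, neither of the two holds a branch that she values at $z'$. Their branches are therefore determined: $i$ holds $b$ unless $i=h$; $k$ holds $c$ unless $k=h$; and $j$, unless $j=h$, holds whichever of $b$ and $c$ remains.

Let $l$ be either of these two cadets, and let $e$ be her branch. Let $h$ report $[a:s_h,e:P\mid z']$ with $P\gg Y$. Then let $l$ report $[e:Y\mid z']$. Cadet $l$ keeps $e$, so $h$ keeps $a$ by (D).

The third cadet is now refused at her valuation, and $h$ is her only possible rival. By Lemma 4, $(h,s_h)$ beats her pair. Since $l$ was either of the two cadets, $(h,s_h)$ beats both other pairs. So the three pairs do not form a cycle.

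Thus $\rhd$ is a linear order. By (1), only finitely many pairs lie between any two given pairs. There is no greatest or least pair, so the order is isomorphic to $\mathbb Z$. ∎

Carrying out this construction at every branch gives a scoring policy $\sigma$.

**Lemma 6.** *If $j$ holds $a$ at price $t$, and $i\ne j$ is $a$-first with valuation $s$, then $\sigma_a(j,t)>\sigma_a(i,s)$.*

*Proof.* Suppose not, and apply Lemma 2 with $z\ll s$. At the resulting profile, let $k$ maximize $\sigma_a(k,w_k(a))$. By the supposition and (1), either $k=i$ or $k$ is unmatched. In both cases $p_k(a)>w_k(a)$. Lemma 4 then yields a cadet whose valuation has a higher score, a contradiction. ∎

***The mechanism is $\phi^\sigma$.*** By Lemma 1, $\phi^\sigma$ also faces each cadet with prices, which we denote by $\tilde p_i(b)$. We first show that $p_i(b)\le\tilde p_i(b)$ always holds.

Call a profile *bad for $i$* if $i$ reports a list and receives its first branch under $\phi^\sigma$ but not under $\varphi$. If $p_i(a)>\tilde p_i(a)$ at some profile, then letting $i$ report a list that begins with $a$ at valuation $\tilde p_i(a)$ gives a bad profile.

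Among all bad profiles, choose one with the fewest reports that are not lists. Call the valuations at this profile *original*. Choose $z$ so low that, at every branch, each pair with price $z$ scores below $\sigma_b(k,w_k(b))$ for every cadet $k$ and her original valuation.

Suppose the current profile is bad for $i$, whose first branch $a$ has its original valuation $s$. *Truncate* $i$ by letting her report $[a:s\mid z]$. The profile remains bad for her.

Let $j$ hold $a$ under $\varphi$, at price $t$. Lemma 6 gives $\sigma_a(j,t)>\sigma_a(i,s)$, and in particular $t>z$. Under $\phi^\sigma$, cadet $i$ holds $a$ at a price of at most $s$. By stability, $j$ strictly prefers her $\phi^\sigma$ assignment $(c,u)$ to $(a,t)$, and $c\ne a$. Hence
$$p_j(c)>u=\tilde p_j(c).$$

If $j$'s report were not a list, replacing it by $[c:u\mid z]$ would give a bad profile with fewer non-lists. So $j$ reports a list in which $c$ precedes $a$. She has not been truncated before, because a truncated cadet values only her first branch above $z$.

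Since $j$ receives $a$ under $\varphi$, we have $p_j(c)>w_j(c)\ge\tilde p_j(c)$. Moving $c$ to the front of her list therefore gives a profile that is bad for $j$, at an original valuation. We can repeat the argument indefinitely, truncating a new cadet each time. This is impossible, so $p_i(b)\le\tilde p_i(b)$ always holds.

It follows that every cadet matched under $\phi^\sigma$ is matched under $\varphi$. Both mechanisms match exactly $m$ cadets, so they always match the same cadets.

Finally, suppose $p_i(a)<\tilde p_i(a)$. Let $i$ value $a$ at $p_i(a)$, and value each other branch $b$ below $\tilde p_i(b)$. She is then matched under $\varphi$ but not under $\phi^\sigma$, a contradiction. So all prices agree, and $\varphi=\phi^\sigma$.

Under any scoring mechanism, a duel with large $N$ is won by the pair with the higher score. The mechanism therefore determines the order of the scores. ∎

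### Proofs of Corollaries 1–3

Suppose $\sigma_b(j,t)>\sigma_b(i,s)$ with $i\ne j$. Let $i$ and $j$ be $b$-first with valuations $s$ and $t$, and let all other cadets value $b$ sufficiently little. Let $i$ value the other branches so little that (E) applies. Then $j$ holds $b$ at a price of at most $t$, and $i$ is unmatched.

If $s=t$, cadet $i$ prefers $j$'s assignment to her own. The absence of priority reversals then requires $j$ to have higher priority at $b$. If limited favoritism holds with $g(t)=t$, it requires $s\le t$. This proves necessity in Corollaries 1 and 2. In both corollaries, sufficiency follows from stability.

Corollary 3 follows from Fact 1, applied with a value of $L$ common to the true and the misreported profiles. ∎

### Proof of Theorem 2

A report is *single-minded with bid $x$ for $b$* if its acceptable pairs are exactly $(b,0),\dots,(b,x)$. A *null* report has no acceptable pair, and also counts as single-minded. We abbreviate non-bossiness in participation to NB.

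***The axioms hold for $\phi^W$.*** The induced choice rules are size monotone, by capacity filling. They are also substitutable. A rejected contract either is not its cadet's highest offer, or belongs to an excluded cadet. After more offers arrive, it either is not her highest offer, or she is still excluded. So Fact 1 gives individual rationality and strategy-proofness.

A branch that ends with a vacancy has never rejected an offer. This gives non-wastefulness.

For sovereignty, let the cadets in $S$ be single-minded for $b$, with bids that are selected against the others' valuations. By substitutability, none of them is ever rejected at her full bid.

For NB, note that the outcome remains stable when a cadet switches to the single-minded report whose bid is her assignment. If she is unmatched, use the null report. By Fact 1(2), the set of matched cadets therefore depends on her report only through her assignment.

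If she is assigned to a branch with a vacancy, nobody prefers a contract at that branch to her own assignment. Deleting her contract then gives a stable allocation for the profile at which she is null. So the same other cadets are matched at both profiles.

***Necessity.*** Let $\varphi$ satisfy the axioms. As in Lemma 1, each cadet receives her favorite from a menu that does not depend on her report. The menu contains $\emptyset$ and at most one price for each branch.

At a single-minded profile, each branch admits as many of its bidders as its capacity allows. Let $W_a(v)$ be the set admitted to $a$ when its bid vector is $v$ and no other branch has bidders. This rule is capacity filling.

**Lemma 7.** *Let $R$ be a set of $q_b-1$ cadets, and let $i,l\notin R$ be distinct. Suppose the cadets outside $R\cup\{i\}$ are single-minded, and $l$ is the only one of them who bids for $b$. Then there are single-minded reports for $b$ by the cadets in $R$, and a price $p$, such that $(b,p)$ is in $i$'s menu and $l$ is unmatched whenever $i$ receives $(b,p)$.*

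*Proof.* By sovereignty, some reports give $b$ to all of $R\cup\{i\}$, and so leave $l$ unmatched. One at a time, make each member of $R$ single-minded for $b$, with her current price as her bid.

By NB, cadet $l$ remains unmatched after each change, so $b$ remains full. Nobody else finds $b$ acceptable, so its holders remain $R\cup\{i\}$. Let $p$ be $i$'s price at the end. The last assertion follows from NB. ∎

**Lemma 8.** *At every single-minded profile, the set admitted to $a$ is $W_a(v)$, where $v$ is the bid vector at $a$.*

*Proof.* Assume $a$ has more than $q_a$ bidders, since otherwise there is nothing to prove. By NB, an idle bidder at another branch can be made null without changing the set admitted to $a$. So assume that every other branch $b$ has either no bidders or exactly $q_b$.

It suffices to show that making one bidder $l$ at such a branch $b$ null does not change the set admitted to $a$. The remaining bidders at $b$, who form a set $R$, are then idle and can be removed as well.

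Suppose the set does change. Its size is $q_a$ in both cases, so some cadet $i$ is admitted to $a$ without $l$ but not with $l$. Give the cadets in $R$ the reports from Lemma 7. This changes neither of the two admitted sets, by NB, because members of $R$ receive $(b,0)$ at these single-minded profiles whatever they bid.

Let $i$ report the acceptable pairs
$$(a,0)\succ\dots\succ(a,v_i)\succ(b,0)\succ\dots\succ(b,p).\tag{2}$$
With $l$ present, $i$ cannot obtain $a$ at a price of at most $v_i$. So she receives $(b,p)$, cadet $l$ is unmatched, and both $a$ and $b$ are full.

With $l$ null, $i$ receives $a$ and branch $b$ has a vacancy. One cadet fewer is then matched. But $l$ is unmatched at both profiles, so this contradicts NB. ∎

**Lemma 9.** *Each $W_a$ is substitutable.*

*Proof.* Suppose not. Then there are $v$ and $v'$, differing only by a higher bid of one cadet $l$, and a cadet $i\ne l$ with $i\in W_a(v')\setminus W_a(v)$.

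By NB, $l$'s assignment differs between $v$ and $v'$. Hence $l\in W_a(v')\setminus W_a(v)$. Again by NB, we may assume that $v_l=-1$, and that nobody outside $W_a(v)\cup W_a(v')$ bids. So $v'$ has at most $2q_a$ bidders.

Choose a branch $b\ne a$ and a set $R$ of $q_b-1$ cadets who do not bid in $v'$. The bound on $n$ makes this possible. Let the bidders in $v$ other than $i$ keep their reports; there are at least $q_a$ of them. Let $l$ bid $0$ for $b$, give $R$ the reports from Lemma 7, and let $i$ report (2).

By Lemma 8, $i$ cannot obtain $a$ at a price of at most $v_i$. So she receives $(b,p)$, and $l$ is unmatched. Thus $(b,0)$ is not in $l$'s menu.

Next let $l$ be single-minded for $a$ with bid $v'_l$. By Lemma 8, cadet $i$ now receives $a$. Exactly $q_a+q_b-1$ cadets are matched.

Finally let $l$ add $(b,0)$ at the top of her report. Her assignment does not change, so by NB exactly $q_a+q_b-1$ cadets are still matched. Branch $a$ is full by non-wastefulness, so $b$ has a vacancy. But $l$ prefers $(b,0)$ to her assignment, which contradicts non-wastefulness. ∎

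***The mechanism is $\phi^W$.*** The first part of the proof shows that $\phi^W$ is individually rational and strategy-proof and satisfies NB. That argument did not use openness.

At a single-minded profile with bid vector $v$ at $b$, no member of $W_b(v)$ is rejected by $\phi^W$ at her full bid. So, by Lemma 8, $\varphi$ and $\phi^W$ match the same cadets at all single-minded profiles.

Suppose the two mechanisms give some cadet different assignments at some profile. Let her switch to the single-minded report whose bid is the better of the two. She is then matched under exactly one mechanism. Thus there are profiles at which the sets of matched cadets differ. Among them, choose one with the most single-minded reports.

Some cadet $k$ is not single-minded at this profile. If her two assignments agree, make her single-minded for that assignment, or null if she is unmatched. By NB, both sets of matched cadets are unchanged. If her two assignments differ, make her single-minded for the better one. She is then matched under exactly one mechanism.

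In both cases the matched sets still differ, and there is one more single-minded report. This contradiction proves that $\varphi=\phi^W$.

It remains to check openness. Fix a set $S$ of $q_b$ cadets, and let the others be single-minded with arbitrary bids for $b$. By sovereignty, some reports of $S$ give $b$ to all its members. The other cadets are then unmatched, so they have offered their full bids. The final offers of $S$ are therefore bids for which $W_b$ selects $S$.

Finally, $W$ is unique because $\phi^W$ reveals it at single-minded profiles. ∎
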